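\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{{}^*\C}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A closedness property for generic towers of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve systems of equations in any number of complex variables, with exponentials nested to any depth, under a condition on dimensions and the assumption that the exponents at each depth are mixed by a matrix with algebraically independent entries. The algebraic equations imposed at each depth need not be generic, and the solutions are Zariski dense. These are new cases of Zilber's exponential-algebraic closedness conjecture, which remains open in general.
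\end{abstract}

\maketitle

\section{Introduction}

Our first result is a theorem of Picard type for nested exponentials:

\begin{thm}\label{thm:maps}
Let $m\ge1$. Let $\phi_1:\C^m\to\C^{n_1}$ be a polynomial map and let $\phi_i:T^{n_{i-1}}\to\C^{n_i}$, for $2\le i\le N$, be Laurent polynomial maps, all with algebraic coefficients and of rank at least $m$. Let $A_i$ be an $n_i\times n_i$ matrix which is generic over $\Q$. Then the image of
\[\Phi=(\exp\circ A_N\phi_N)\circ\cdots\circ(\exp\circ A_1\phi_1):\C^m\longrightarrow T^{n_N}\]
meets every nonempty algebraic subvariety of codimension at most $m$.
\end{thm}

We write $T^n$ for $(\C^\times)^n$ and apply $\exp$ coordinatewise. The \emph{rank} of an algebraic map is the dimension of its image. A matrix is \emph{generic} over a field if its entries are algebraically independent over that field, so the Lindemann--Weierstrass theorem supplies explicit examples. No independence is required between the different $A_i$. For any Laurent polynomial map $\theta:T^{n_N}\to\C^m$, the theorem shows that the entire map $\theta\circ\Phi:\C^m\to\C^m$ has the same image as $\theta$. In particular that image is constructible.

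Bays, Kirby and Wilkie \cite{BKW} proved a Schanuel property for generic powers, which limits the solutions of overdetermined systems. Schanuel's conjecture is one half of Zilber's conjectural description \cite{Zil05} of the complex exponential field. A proof of it was announced by OpenAI in December 2026 (see \cite[remark~1]{Law}); we do not use it. The other half says that systems which are not overdetermined do have solutions. In its basic form, \emph{exponential-algebraic closedness}, it asserts that every free and rotund subvariety of $\C^n\times T^n$ meets the graph of $\exp$. By \cite{BK} this would imply Zilber's quasiminimality conjecture, whose analogue for arbitrary entire functions is false \cite{Dem}.

Closedness is known when the projection of the variety to $\C^n$ is dominant \cite{BM,AKM} or is a curve \cite{MM}. It is also known for the product of a linear space with a subvariety of $T^n$, by work of Gallinaro \cite{Gal} extending that of Zilber \cite{Zil02}. Single equations with nested exponentials are treated in \cite{HR} and \cite{DFT}. For one layer of exponentials, our method handles an arbitrary variety, once the coordinates have been raised to generic powers.

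\begin{thm}\label{thm:one}
Let $V\subseteq\C^n\times T^n$ be irreducible of dimension $n$, and suppose the Zariski closure $B$ of its projection to $\C^n$ is not a point. If $A$ is generic over a countable field of definition of $B$, then the points $(z,w)\in V$ with $w=\exp(Az)$ are Zariski dense in $V$.
\end{thm}

Both theorems are cases of the following one, which allows equations at every depth, with coefficients depending on all the earlier variables. By a \emph{tower} we mean a sequence $B_0,\ldots,B_N$ of irreducible affine varieties in which, for $i\ge1$, $B_i$ is closed in $B_{i-1}\times T^{n_i}$ and projects dominantly to $B_{i-1}$. We write $c_i$ for its codimension there, and put $d_i=c_i+\cdots+c_N$. A point of $B_i$ is a tuple $(w_0,\ldots,w_i)$.

\begin{thm}\label{thm:tower}
Let $B_0,\ldots,B_N$ be a tower with $c_N\ge1$ and $\dim B_0=d_1$. Let $g_i:B_{i-1}\to\C^{n_i}$ be regular maps, such that $g_1$ has rank $d_1$ and, for $i\ge2$, $g_i$ has rank at least $d_i$ on the generic fibre of $B_{i-1}\to B_{i-2}$. Suppose that all these data, except possibly $B_N$, are defined over a countable algebraically closed field $k\subseteq\C$, and that each $A_i$ is generic over $k$. Then the solutions of
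\begin{equation}\label{eq:system}
w_i=\exp\bigl(A_i\,g_i(w_0,\ldots,w_{i-1})\bigr),\qquad i=1,\ldots,N,
\end{equation}
are Zariski dense in $B_N$.
\end{thm}

This does not reduce to theorem~\ref{thm:one}, because the matrix of the combined system is block diagonal, and so is not generic. We fall short of Zilber's conjecture, which would require taking $A$ to be the identity for free and rotund $V$, and we do not prove quasiminimality.

The main point of the proof is that, although the solutions of the first $i$ equations form a transcendental set, their images under $g_{i+1}$ approximate an algebraic cone at a suitable scale. The next matrix puts this cone in general position, and the process repeats. We follow Masser's idea \cite{BM,AKM} of looking for solutions near large lattice points, and we use Gallinaro's theorem at the last depth. The use of a generic matrix is modelled on Kleiman's theorem \cite{Kle}. A reader who wants only theorem~\ref{thm:one} may omit proposition~\ref{prop:corner}.

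\section{A closedness property for linear spaces}

A \emph{cone} in $\C^n$ will be an irreducible algebraic subvariety of positive dimension which is stable under scalar multiplication; real convex cones will be called \emph{polyhedral}. A subspace is \emph{rational} if it is defined over $\Q$. A property holds at a \emph{very general} point if it holds outside countably many proper subvarieties.

\begin{defn}
A cone $X\subseteq\C^n$ of dimension $d$ is \emph{general} if it meets each rational subspace of codimension $d$ only in $0$.
\end{defn}

\begin{lemma}\label{lem:general}\mbox{ }
\begin{enumerate}
\item[(i)] If a cone $X$ is defined over $E$ and $A$ is generic over $E$, then $AX$ is general.
\item[(ii)] If $X$ is general of dimension $d$, then projection along any rational subspace of codimension at least $d$ is finite on $X$. The tangent space at a very general point of $X$ is general.
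\end{enumerate}
\end{lemma}
\begin{proof}
The Chow form of $X$ is a nonzero polynomial $F$ over $E$ which vanishes at a $d\times n$ matrix iff its kernel meets $X\smallsetminus\{0\}$. If $M$ is rational of rank $d$ then $F(MA)$ is a nonzero polynomial in $A$, giving (i). The first part of (ii) is homogeneous Noether normalization. Thus each of the countably many $M$ is generically \'etale on $X$, giving the second part.
\end{proof}

Let $L\subseteq\C^n$ be a linear space and $W\subseteq T^n$ an irreducible subvariety. Then $L\times W$ is \emph{free} if $L$ lies in no proper rational subspace and $W$ in no coset of a proper subtorus. It is \emph{rotund} if $\dim ML+\dim W^M\ge\operatorname{rank}M$ for every integer matrix $M$, where $W^M$ is the image of $W$ under the corresponding monomial map. The main theorem of \cite{Gal} says that $\exp(L)$ meets $W$ whenever $L\times W$ is free and rotund. We need a version with no hypothesis on $W$.

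\begin{prop}\label{prop:linear}
Let $L\subseteq\C^n$ be a general linear space of dimension $d$, let $W\subseteq T^n$ be nonempty of pure codimension $d$, and let $W'\subseteq T^n$ be a subvariety of larger codimension. Then $\{z\in L\mid\exp z\in W\}$ has an isolated point $z$ with $\exp z\notin W'$.
\end{prop}
\begin{proof}
We may take $W$ irreducible, after adding its singular locus to $W'$. Identify the tangent spaces of $T^n$ with $\C^n$ by translation. We first check that the generic tangent space of $W$ is complementary to $L$. Suppose $w_1,\ldots,w_{n-d}$ are algebraically independent on $W$, and embed $\C(W)$ in the field of iterated Puiseux series in these variables. Each $w_j$ becomes a constant times a monomial times $1+\epsilon_j$, with $\epsilon_j$ of positive valuation. So the matrix $(\partial\log w_j/\partial\log w_l)$ reduces to a rational matrix of rank $n-d$, whose image is complementary to $L$. Thus we may enlarge $W'$ so that every solution outside it is transverse, hence isolated.

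Let $H$ be the smallest subtorus with a coset containing $W$, and let $e\le d$ be its codimension. Since $L+\Lie H=\C^n$, we may translate by an element of $\exp(L)$ to get $W\subseteq H$.

Suppose $e=d$, so $W=H$. A basis $m_1,\ldots,m_d\in\Z^n$ for the characters trivial on $H$ gives coordinates on $L$. A character $m$ which is trivial on $\exp(L)\cap H$ therefore agrees on $L$ with an integer combination of the $m_j$. It equals that combination, because a general $L$ lies in no rational hyperplane. Hence $\exp(L)\cap H$ is Zariski dense in $H$, and we are done.

If $e<d$ then $L\cap\Lie H$ is general in $\Lie H$, so we may assume $H=T^n$. Now $L\times W$ is free, and it is rotund because of the complementary tangent spaces. Choose a nonzero regular function $f$ on $W$ which vanishes on $W\cap W'$. If $f$ has no zeros, apply Gallinaro's theorem. Otherwise no nonzero power of $f$ is a constant times a monomial. So the product of $L\times\C$ with $\{(w,f(w))\mid f(w)\ne0\}$ is free, it is rotund as before, and we apply Gallinaro's theorem to that.
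\end{proof}

\section{Standard parts}

To keep track of the different scales we work in a nonprincipal ultrapower $\sC$ of $\C$, and use transfer freely. Write $\st$ for the standard part, $a\approx b$ if $a-b$ is infinitesimal, and $a\sim b$ if $a,b$ are nonzero and $a/b\approx1$. The standard part of a set consists of the standard parts of those elements which have one. The letter $R$ always denotes a positive infinite real, and $a=o(R)$ means $a/R\approx0$. Put $\Log w=(\log|w_1|,\ldots,\log|w_n|)$.

In this section $K$ is any countable algebraically closed subfield of $\C$, and $B$ is an irreducible variety over $K$.

\begin{fact}\label{fact}
Let $V\subseteq B\times T^n$ be a closed subvariety over $K$, with fibres $V_b$.
\begin{enumerate}
\item[(i)] If $b,b'\in B(\sC)$ and $f(b)\sim f(b')$ for all $f\in K(B)^\times$, then for each $w\in V_b$ there is $w'\in V_{b'}$ with $w'\sim w$ coordinatewise.
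\item[(ii)] There is a finite union $\Sigma(V)\subseteq\R^n$ of rational polyhedral cones, of dimension at most that of the generic fibre, such that
\[\st(R^{-1}\Log V_b)=\Sigma(V)\]
whenever $\log|f(b)|=o(R)$ for all $f\in K(B)^\times$.
\item[(iii)] The standard part of a projective variety of pure dimension $e$, defined over a subfield $F\subseteq\sC$, is a variety of pure dimension $e$ defined over $\st(F)$.
\end{enumerate}
\end{fact}

These are standard results on valued fields. Part (i) follows from elimination of field quantifiers relative to the leading term structure in residue characteristic zero \cite{Bas,Fle}, for the valuation ring of finite elements. For (ii), use the valuation ring $\{a\mid\log^+|a|=o(R)\}$. Then $K(b)$ is trivially valued, and $\Sigma(V)$ is the tropical variety of the generic fibre \cite{BG}, up to sign. It does not depend on the embedding of $K(B)$, by quantifier elimination for algebraically closed valued fields. In (iii), the standard part is the support of the special fibre of the flat closure over the ring of finite elements.

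A \emph{germ} in $d$ variables is an internal holomorphic map defined on the ultrapower of a standard neighbourhood of $0\in\C^d$, which we shrink as needed. A germ with finite values has a holomorphic standard part, and by Cauchy's estimates $\st$ commutes with differentiation.

\begin{defn}
A germ $p$ with values in $B$ is \emph{$R$-tame} if, for every $f\in K(B)^\times$,
\[\log|f(p(0))|=o(R)\qquad\text{and}\qquad f(p(h))\sim f(p(0))\ \text{ for all }h\approx0.\]
If $B$ is defined over $k\subseteq K$, we write $E_k(p)$ for the algebraic closure of $\st(k(p(0)))$. It is a countable subfield of $\C$.
\end{defn}

By overspill, $f(p(h))/f(p(0))$ then stays within $1/2$ of $1$ on a standard neighbourhood of $0$, depending on $f$.

\begin{lemma}\label{lem:tame}
Let $p$ be an $R$-tame germ in $B$, with $B$ defined over $k$.
\begin{enumerate}
\item[(i)] If $y$ is a finite point of $\sC^e$ and $\st y$ is algebraically independent over $E_K(p)$, then $q(h,h')=(p(h),y+h')$ is $R$-tame, and $E_k(q)$ is the algebraic closure of $E_k(p)(\st y)$.
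\item[(ii)] Let $S\dashrightarrow B$ be a dominant generically finite map of irreducible varieties over $k$. Then $p$ lifts to an $R$-tame germ $q$ through any given point above $p(0)$, and $E_k(q)=E_k(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), divide a nonzero polynomial $\sum f_\alpha y^\alpha$ by a coefficient $f_\alpha\in K(B)$ of largest modulus at $p(0)$. For $(h,h')\approx0$, the standard part of the quotient is the value at $\st y$ of a fixed nonzero polynomial over $E_K(p)$, or over $E_k(p)$ if the $f_\alpha$ lie in $k(B)$. Both assertions follow.

In (ii) the map is a finite covering over a Zariski open subset of $B$, so the lift exists on a small standard ball. Any $f\in K(S)^\times$ satisfies a nontrivial equation $\sum f_jf^j=0$ over $K(B)$, and at each point two of its nonzero terms have comparable modulus. So on a small ball $\log|f\circ q|$ stays within a finite distance of the finite set of numbers $(l-j)^{-1}\log|(f_j/f_l)(p(0))|$, each of which is $o(R)$. By connectedness $(f\circ q)/f(q(0))$ is finite, and tameness follows from Cauchy's estimates. Finally, an algebraic extension of valued fields gives an algebraic extension of residue fields.
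\end{proof}

For a tame germ, it is enough to solve the real part of an exponential equation to within $o(R)$.

\begin{prop}\label{prop:solve}
Let $V\subseteq B\times T^n$ be closed and irreducible, of codimension $d$ and dominating $B$, and let $V'\subsetneq V$ be closed, both over $K$. Let $p$ be an $R$-tame germ in $B$ and $z$ a germ in $\C^n$, both in $d$ variables, with $z/R$ finite. Put $\chi=\st(z/R)$. Suppose that $\chi'(0)$ is injective with general image, and that $\Re\chi(0)\in\Sigma(V)$. Then
\[(p(h),\exp z(h))\in V\smallsetminus V'\qquad\text{for some }h\approx0.\]
\end{prop}
\begin{proof}
We minimize with a penalty, as in Ekeland's variational principle. By fact~\ref{fact}(ii) there is $u_0$ with $\exp(z(0)+u_0)\in V_{p(0)}$ and $|u_0|+1=\eta^3R$ for some $\eta\approx0$. Let $(h_1,u_1)$ minimize $|u|+\eta R|h|$ on the internal closed set
\[\{(h,u)\mid |h|\le\eta,\ \exp(z(h)+u)\in V_{p(h)}\}.\]
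Then $|h_1|\le\eta^2$, so $|h_1+v/R|<\eta$ for every finite $v$. Put $w_1=\exp(z(h_1)+u_1)$, and let $W$ and $W'$ be the standard parts in $T^n$ of $w_1^{-1}V_{p(h)}$ and $w_1^{-1}V'_{p(h)}$. By fact~\ref{fact} they do not depend on $h\approx0$, the variety $W$ contains $1$ and has pure codimension $d$, and $W'$ has larger codimension.

We claim that for each finite $c\in\sC^n$ there is a finite $v$ such that $h=h_1+v/R$ satisfies
\begin{equation}\label{eq:move}
\exp(z(h)+u_1-c)\in V_{p(h)}\smallsetminus V'_{p(h)}.
\end{equation}
Proposition~\ref{prop:linear}, applied to a translate of $W$, gives an isolated solution $v_0$ of $\exp(\chi'(0)v-\st c)\in W$ at which the value $\omega_0$ lies outside $W'$. The analytic set
\[\mathcal S=\{(v,\omega)\mid(p(h_1+v/R),w_1\omega)\in V\}\]
has dimension at least $n$ at each of its finite points, since $B$ is smooth at the points concerned. Consider on it the map
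\[\Theta(v,\omega)=\omega\exp\bigl(c+z(h_1)-z(h_1+v/R)\bigr)\approx\omega\exp(c-\chi'(0)v).\]
If $\Omega$ is a small standard ball about $(v_0,\omega_0)$, then $|\Theta-1|$ has a standard positive lower bound on $\mathcal S\cap\partial\Omega$, and is infinitesimal somewhere on $\mathcal S\cap\Omega$. So $\Theta|_{\mathcal S\cap\Omega}$ is proper over a small standard ball about $1$. Its fibres are compact analytic sets, hence finite. By Remmert's theorem its image is analytic of dimension $n$, so contains $1$. If $\Omega$ is small enough to avoid $\C^d\times W'$, we get (\ref{eq:move}).

If $|u_1|>1$, then taking $c=u_1/|u_1|$ lowers the minimum by at least $1-\eta|v|>0$, which is absurd. So we can take $c=u_1$.
\end{proof}

\section{Real parts of cones}

It remains to find points of a cone with suitable real part. We use the maximum principle in this form: if $\mathcal C$ is an analytic subset of an open set in $\C^n$ and has no isolated points, then a plurisubharmonic function attains its maximum over a nonempty compact $Q\subseteq\mathcal C$ on the boundary of $Q$ in $\mathcal C$. We combine it with the usual peak function of a totally real subspace. Throughout this section, $X\subseteq\C^n$ is a general cone of dimension $d$.

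\begin{lemma}\label{lem:peak}
Let $\tau$ be a rational polyhedral cone of dimension at most $n-d$, and let $x_0\in X_\tau=\{x\in X\mid\Re x\in\tau\}$. There is a polynomial $P$ with $P(x_0)=0$ and $\Re P\le0$ on $X_\tau$, such that for each small enough closed ball $\Omega$ about $x_0$ there is $\kappa>0$ with $\Re P\le-2\kappa$ on $X_\tau\cap\partial\Omega$.
\end{lemma}
\begin{proof}
Let the rational linear forms $\ell_j$ define the span of $\tau$, and put $P(x)=\sum\ell_j(x-x_0)^2$. On $X_\tau$ this equals $-\sum|\ell_j(x-x_0)|^2$. The last expression has finitely many zeros on $X$, by lemma~\ref{lem:general}(ii).
\end{proof}

Suppose a nonempty set $Z\subseteq X$ has real part in the support of a fan. Let $\tau$ be a member of the fan of largest dimension whose relative interior meets $\Re Z$. Then the points of $Z$ with real part in that relative interior form an open subset of $Z$. We call such a $\tau$ \emph{maximal for $Z$}.

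\begin{prop}\label{prop:real}
Let $V$ be as in proposition~\ref{prop:solve}. Then the set $Z=\{x\in X\mid\Re x\in\Sigma(V)\}$ is not contained in countably many proper subvarieties of $X$.
\end{prop}
\begin{proof}
Suppose it is. The set $Z$ is closed and contains $0$. Subdivide $\Sigma(V)$ into a rational fan and let $\tau$ be maximal for $Z$. By Baire's theorem there are $x_0\in Z$, a small closed ball $\Omega$ about $x_0$ with $Z\cap\Omega\subseteq X_\tau$, and a polynomial $f$ which vanishes on $Z\cap\Omega$ but not on $X$. Scale $f$ so that $|f|\le1$ on $\Omega$. Take $P$ and $\kappa$ from lemma~\ref{lem:peak}, and choose $M>0$ with $\Re P-M<-\kappa$ on $\Omega$. By compactness there is $\epsilon>0$ such that $\Re P(x)<-\kappa$ whenever $x\in X\cap\partial\Omega$ and $\Re x$ is at distance at most $\epsilon$ from $\Sigma(V)$.

On the half disc $\mathbb D=\{\mu\mid|\mu|\le\epsilon,\ \Re\mu\ge0\}$, the harmonic function
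\[H(\mu)=\Re(2\mu/\epsilon-\mu^2/\epsilon^2)\]
is nonnegative, is at least $1$ where $|\mu|=\epsilon$, and vanishes at $0$.

Let $b\in B(\C)$ be generic over $K$ and fix an infinite $R$. By fact~\ref{fact}(ii) and the periodicity of $\exp$, there is $u\approx x_0$ with $\exp(Ru)\in V_b$. Take a standard $x_1\in X$ near $x_0$ with $f(x_1)\ne0$, and write $x_1-u=\ii\beta+\mu_1\theta$ with $\beta,\theta$ real vectors, $|\theta|=1$ and $\mu_1\ge0$. If $x_1$ is close enough to $x_0$, and then the standard number $\eta>0$ is small enough, the function
\[\Psi(x,\mu)=\Re P(x)+\eta\log|f(x)|-MH(\mu)\]
exceeds $-\kappa$ at $(x_1,\mu_1)\in\Omega\times\mathbb D$. This point lies on the internal analytic set
\[\mathcal C=\{(x,\mu)\in X(\sC)\times\sC\mid\exp(R(x-\ii\beta-\mu\theta))\in V_b\},\]
which has dimension at least $(d+1)-d=1$ everywhere.

For $(x,\mu)\in\mathcal C\cap(\Omega\times\mathbb D)$, the point $\st\Re x$ is at distance at most $\st\Re\mu$ from $\Sigma(V)$. So $\Psi<-\kappa$ if $x\in\partial\Omega$, by the choice of $\epsilon$. The same holds if $|\mu|=\epsilon$, by the choice of $M$. If $\Re\mu=0$ then $\st x\in Z$, so $f(x)\approx0$, and again $\Psi<-\kappa$. This contradicts the maximum principle.
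\end{proof}

To pass from one depth to the next we need a point of a more special kind. Let $W\subseteq B\times T^n$ be closed and irreducible, of codimension $d-d'$ with $d'\ge1$, and dominating $B$. Let $g:W\to\C^{n'}$ be regular, of rank at least $d'$ on the generic fibre. Suppose these are defined over an algebraically closed countable field $k$.

By Hironaka's theorem there is a smooth variety $\overline W$ over $k$, with a simple normal crossings divisor $\bigcup D_j$ whose complement is a resolution of $W$, such that the projection extends to a proper map $\pi:\overline W\to B$ and $g$ extends to a morphism $\bar g:\overline W\to\PP^{n'}$. Let $v_j\in\Z^n$ be the vector of pole orders along $D_j$ of the coordinates $w$ of $T^n$. Let $a_j\ge0$ be the multiplicity of $D_j$ in the pullback of the hyperplane at infinity. Thus, for local equations $t_j$ of the divisors through any point, we have near that point
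\begin{equation}\label{eq:snc}
(\Log w,\log^+\|g\|)=\sum_j\log|t_j^{-1}|\,(v_j,a_j)+O(1).
\end{equation}

\begin{prop}\label{prop:corner}
Put $r=n-d+1$. After renumbering the $D_j$, there is a component $S$ of $D_1\cap\cdots\cap D_r$ such that:
\begin{enumerate}
\item[(i)] $S$ dominates $B$ with relative dimension $d'-1$, and $(\pi,\bar g)$ is generically finite on $S$;
\item[(ii)] $v_1,\ldots,v_r$ are linearly independent, and $(a_1,\ldots,a_r)\ne0$;
\item[(iii)] outside any countably many proper subvarieties of $X$ there is a point with real part $\sum_{j=1}^r\sigma_jv_j$, where the $\sigma_j$ are positive and $\Q$-linearly independent.
\end{enumerate}
\end{prop}
\begin{proof}
Let $b\in B(\C)$ be generic over $k$, and let $\Lambda\subseteq\PP^{n'}$ be a sufficiently general linear subspace of codimension $d'-1$. By generic smoothness and Bertini's theorem, $\overline Y=\pi^{-1}(b)\cap\bar g^{-1}(\Lambda)$ is compact, smooth of dimension $r$, and transverse to all intersections of the $D_j$. The corresponding subvariety $Y=W_b\cap g^{-1}(\Lambda)$ of $T^n$ has pure dimension $r$. By the assumption on rank, $g$ is nonconstant on some component $Y_1$ of $Y$.

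Call a set $J$ of indices \emph{admissible} if $\bigcap_{j\in J}D_j$ meets $\overline Y$; then $|J|\le r$. Let $\Delta\subseteq\R^{n+1}$ be the union, over admissible $J$, of the polyhedral cones generated by $\{(v_j,a_j)\mid j\in J\}$. By (\ref{eq:snc}), compactness and transversality, for any infinite $R$ we have
\begin{equation}\label{eq:Delta}
\Delta=\st\{R^{-1}(\Log w,\log^+\|g(w)\|)\mid w\in Y(\sC)\}.
\end{equation}
Since $g$ is given on $Y$ by Laurent polynomials, the last coordinate here is finite whenever the others are. Put
\[Z=\{x\in X\mid(\Re x,\alpha)\in\Delta\text{ for some }\alpha>0\}.\]

First we show that $Z$ is nonempty. Otherwise, by (\ref{eq:Delta}), there is a bound $M=o(R)$ for $\log^+\|g(\exp(Rx))\|$ on the internally compact set of $x\in X(\sC)$ with $|x|\le1$ and $\exp(Rx)\in Y$. Choose an infinite real $\rho$ with $M<\log\rho=o(R)$, and a coordinate $\ell$ of $g$ which is nonconstant on $Y_1$. The graph $V=\{(\ell(w),w)\mid w\in Y_1\}$ has codimension $d$ in $\C\times T^n$, and the constant germ $\rho$ is $R$-tame over any $K$. By proposition~\ref{prop:real} and scaling there is a smooth point $x\in X$, with general tangent space, such that $|x|<1$ and $\Re x\in\Sigma(V)$. Apply proposition~\ref{prop:solve}, with $z$ equal to $R$ times a local parametrization of $X$ at $x$. It gives $x'\approx x$ in $X(\sC)$ with $\exp(Rx')\in Y_1$ and $\ell(\exp(Rx'))=\rho$, a contradiction.

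Now choose a rational fan such that, for each admissible $J$, the polyhedral cone generated by $\{v_j\mid j\in J\}$ is a union of members of the fan. Let $\tau$ be maximal for $Z$. Choose $x_0\in Z$ with $\Re x_0$ in the relative interior of $\tau$, and $\alpha_0>0$ with $(\Re x_0,\alpha_0)\in\Delta$. We claim that $\dim\tau=r$.

If not, take $P$, $\Omega$ and $\kappa$ from lemma~\ref{lem:peak}, with $Z\cap\Omega\subseteq X_\tau$. By (\ref{eq:Delta}) there is $u\approx x_0$ with $\exp(Ru)\in Y$ and $R^{-1}\log^+\|g(\exp(Ru))\|\approx\alpha_0$. The set
\[\mathcal C=\{x\in X(\sC)\mid\exp(R(x-x_0+u))\in Y\}\]
has dimension at least $d+r-n=1$ everywhere. On it the function
\[\alpha(x)=R^{-1}\log^+\|g(\exp(R(x-x_0+u)))\|\]
is continuous and plurisubharmonic. Choose a standard $\eta>0$ with $\eta\alpha\le\kappa$ on $\mathcal C\cap\Omega$. The compact set $Q=\{x\in\mathcal C\cap\Omega\mid\alpha(x)\ge\alpha_0/2\}$ has $\st Q\subseteq Z$. Hence $\st(\Re P+\eta\alpha)$ is at most $-\kappa$ on $Q\cap\partial\Omega$, and at most $\eta\alpha_0/2$ where $\alpha=\alpha_0/2$. But it equals $\eta\alpha_0$ at $x_0$, contradicting the maximum principle. This proves the claim.

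Write $(\Re x_0,\alpha_0)=\sum_{j\in J}\sigma_j(v_j,a_j)$ with $J$ admissible and all $\sigma_j>0$. The polyhedral cone generated by these $v_j$ contains $\tau$, so $|J|=r$ and (ii) holds. Let $S$ be a component of $\bigcap_{j\in J}D_j$ which meets $\overline Y$. It dominates $B$ with relative dimension $n-d+d'-r=d'-1$. As $\bar g(S_b)$ meets $\Lambda$, it also has dimension $d'-1$, which gives (i).

For (iii), let $\varpi:X\to\C^d$ be a rational projection along $v_1,\ldots,v_{r-1}$. It is finite and surjective, hence open. The points of $X$ whose real part is a positive combination of the $v_j$ therefore map onto a nonempty open subset of the real $(d+1)$-dimensional space $\R\varpi(v_r)+\ii\R^d$. The image of a proper subvariety of $X$ meets this space in a nowhere dense set. A rational relation among the $\sigma_j$ puts the real part in a rational subspace of codimension $d$. By lemma~\ref{lem:general}(ii) that defines a semialgebraic subset of $X$ of dimension at most $d$. So (iii) follows from Baire's theorem.
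\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of theorem~\ref{thm:tower}]
Let $V'\subsetneq B_N$ be closed. Choose a countable algebraically closed $K\supseteq k$ over which $B_N$, $V'$ and the $A_i$ are defined. Call a field $E\supseteq k$ \emph{independent} if it is algebraically independent from $K$ over $k$. Each $A_i$ is generic over any such field. We prove the following by induction on $i\le N$.
\begin{itemize}
\item[$(*)_i$] There is a cone $X\subseteq\C^{n_i}$ of dimension $d_i$, defined over an independent field, such that for very general $x\in X$ there are an infinite $R$ and an $R$-tame germ $p$ in $B_{i-1}$, in $d_i$ variables, with these properties: the values of $p$ satisfy the first $i-1$ equations of (\ref{eq:system}), the field $E_k(p)$ is independent, and $\chi=\st(R^{-1}g_i\circ p)$ is a local parametrization of $X$ at $x$.
\end{itemize}
We give the inductive step, and then explain how it also yields $(*)_1$. So assume $(*)_i$ with $i<N$, and write $A=A_i$, $g=g_{i+1}$, $d=d_i$, $d'=d_{i+1}$ and $n=n_i$. The cone $AX$ is general by lemma~\ref{lem:general}. Apply proposition~\ref{prop:corner} to it, with $B=B_{i-1}$ and $W=B_i$. We get $S$, $v_1,\ldots,v_r$ and $a=(a_1,\ldots,a_r)$, and a very general $x\in X$ such that
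\[\Re(Ax)=\sum_j\sigma_jv_j,\]
with the $\sigma_j$ positive and $\Q$-linearly independent. We may assume the tangent space of $AX$ at $Ax$ is general. Take $R$ and $p$ from $(*)_i$, and put $b=p(0)$.

\smallskip\noindent\emph{The next cone.}
Let $t_1,\ldots,t_r$ be local equations for the $D_j$ at the generic point of $S$. Then $g=t^{-a}G$, where the coordinates of $G$ are regular there and do not all vanish on $S$. The closure $Y$ of $\bar g(S_b)$ lies in the hyperplane at infinity and has pure dimension $d'-1$. Let $X'$ be the cone over a component of $\st Y$. By fact~\ref{fact}(iii) it has dimension $d'$ and is defined over $E_k(p)$.

Let $x'\in X'$ be generic over $E_K(p)$, and number the coordinates so that $x'_1,\ldots,x'_{d'}$ are algebraically independent over that field. Choose $\xi\in Y$ with standard part $[x']$, and put $y=(\xi_l/\xi_{d'})_{l<d'}$. By lemma~\ref{lem:tame}(i), $(b,y)$ is generic in $B\times\C^{d'-1}$ over $K$. So $(b,\xi)$ is the image of a generic point of $S$, and
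\[\psi=\bigl(\pi,(G_l/G_{d'})_{l<d'}\bigr)\]
maps $S$ dominantly and generically finitely to $B\times\C^{d'-1}$. By lemma~\ref{lem:tame}(ii), $(p(h),y+h')$ lifts to an $R$-tame germ $q(h,h')$ in $S$ through that generic point. The field $E_k(q)$ is algebraic over $E_k(p)(\st y)$, so it is independent. The map $h'\mapsto\st[G(q(0,h'))]$ is a holomorphic immersion into $\st Y$, so it parametrizes the projectivization of $X'$ near $[x']$.

\smallskip\noindent\emph{Coordinates near $S$.}
The map $(\psi,t)$ is \'etale at the generic point of $S$. Any finitely many nonzero functions in $K(S)$ have modulus $e^{o(R)}$ along $q$, on a standard neighbourhood of $0$. So the inverse function theorem applies at $q(h,h')$ with radius $e^{-o(R)}$. It defines a point $Q(h,h',s)$ of $\overline W$ at which
\[\psi=(p(h),y+h'),\qquad t_j=e^{-s_j},\]
holomorphically for $(h,h',s/R)$ in a standard neighbourhood of $(0,0,\sigma)$. A function over $K$ which is regular at the generic point of $S$ has values at $Q$ and at $q$ which differ by at most $e^{-\kappa R}$ for some standard $\kappa>0$, after shrinking the neighbourhood.

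Expand any $f\in K(B_i)^\times$, as a quotient of two such functions, in powers of $t$. Since the $\sigma_j$ are $\Q$-linearly independent, each expansion has a unique term $t^\beta$ with $\beta\cdot\sigma$ least. Hence there are $\beta\in\Z^r$ and $\gamma\in K(S)^\times$ such that
\begin{equation}\label{eq:leading}
f(Q(h,h',s))\sim e^{-\beta\cdot s}\gamma(q(h,h'))\qquad\text{for }(h,h',s/R)\approx(0,0,\sigma).
\end{equation}
If $f$ is defined over $k$ then so is $\gamma$. The coordinates $w_i$ are monomials in $t$ times units, so
\[w_i(Q)=\exp\Bigl(\sum_js_jv_j+\omega(h,h',s)\Bigr),\]
where, on a standard neighbourhood, $\omega$ is the sum of a constant which is $o(R)$ and a finite holomorphic function.

\smallskip\noindent\emph{Solving the $i$th equation.}
Choose $\nu\in{}^*\Z^n$ with $2\pi\nu/R\approx\Im(Ax)$. Define $R'>0$ and a finite real $\theta$ by
\[e^{Ra\cdot\sigma+\ii\theta}\,G_{d'}(q(0,0))=R'x'_{d'}.\]
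Then $R^{-1}\log R'\approx a\cdot\sigma>0$, so $R=o(R')$. For $(h',\zeta)$ near $0\in\C^{d'-1}\times\C$, consider the equations
\begin{align}
Ag_i(p(h))&=\sum_js_jv_j+\omega(h,h',s)+2\pi\ii\nu,\label{eq:a}\\
a\cdot s&=Ra\cdot\sigma+\ii\theta+\zeta.\label{eq:b}
\end{align}
These are $n+1$ equations in the $d+r=n+1$ unknowns $h$ and $\hat s=s/R$. Dividing by $R$ and taking standard parts gives
\[A\chi(h)=\sum_j\hat s_jv_j+\ii\Im(Ax),\qquad a\cdot\hat s=a\cdot\sigma.\]
This system has the solution $(0,\sigma)$. Its Jacobian there is invertible, because the tangent space of $AX$ meets the rational subspace $\{\sum\hat s_jv_j\mid a\cdot\hat s=0\}$, of codimension $d$, only in $0$. So (\ref{eq:a}) and (\ref{eq:b}) have a unique solution $(h,\hat s)\approx(0,\sigma)$, which is holomorphic in $(h',\zeta)$ on a standard neighbourhood of $0$. The derivatives of the divided equations with respect to $(h',\zeta)$ are $O(1/R)$. Hence the derivatives of $s=R\hat s$ are finite.

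Let $p'(h',\zeta)$ be the image of $Q(h,h',s)$ in $B_i$. It lies over $p(h)$, and by (\ref{eq:a}) it satisfies the first $i$ equations. By (\ref{eq:leading}), the tameness of $q$, the bound on the derivatives of $s$ and $R=o(R')$, the germ $p'$ is $R'$-tame. If $f(p'(0))$ has a nonzero standard part then $\beta=0$ in (\ref{eq:leading}). Thus $E_k(p')\subseteq E_k(q)$ is independent. Finally (\ref{eq:b}) gives
\[\st\frac{g(p'(h',\zeta))}{R'}=e^\zeta x'_{d'}\,\st\frac{G(q(0,h'))}{G_{d'}(q(0,0))},\]
which is a local parametrization of $X'$ at $x'$. This proves $(*)_{i+1}$.

\smallskip\noindent\emph{The first and last steps.}
For $(*)_1$, let $\overline W$ be a normal crossings compactification of a resolution of $B_0$, on which $g_1$ extends to a morphism to projective space. Its image has dimension $d_1$, so some boundary divisor $S$ maps onto a variety of dimension $d_1-1$ at infinity. Repeat the construction above with $B$ a point, $r=1$, $\sigma=1$ and any infinite $R$. There is no variable $h$ and no equation (\ref{eq:a}), and (\ref{eq:b}) determines $s$.

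Now take $X$ from $(*)_N$. The cone $A_NX$ is general, of dimension $d_N=c_N$. By proposition~\ref{prop:real} there is $x\in X$ to which $(*)_N$ applies, such that $\Re(A_Nx)\in\Sigma(B_N)$ and the tangent space of $A_NX$ at $A_Nx$ is general. Proposition~\ref{prop:solve}, with $z=A_Ng_N\circ p$, gives a solution of (\ref{eq:system}) in $(B_N\smallsetminus V')(\sC)$. By transfer there is one over $\C$.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:maps} and~\ref{thm:one}]
For theorem~\ref{thm:one}, take $N=1$, $B_0=B$ and $B_1=V$, with $g_1$ the inclusion. For theorem~\ref{thm:maps}, we may shrink the given subvariety to an irreducible $W$ of codimension exactly $m$, since $n_N\ge m$. Take $B_i=\C^m\times T^{n_1}\times\cdots\times T^{n_i}$ for $i<N$, $B_N=B_{N-1}\times W$, and $g_i=\phi_i(w_{i-1})$.
\end{proof}

\end{document}
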